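# The compressible upper-convected Maxwell system without analyticity: critical well-posedness and the sharp Newtonian limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the compressible upper-convected Maxwell system without solvent viscosity is globally well-posed in $\mathbb R^d$, $d\ge2$, for small data of critical Besov regularity, uniformly in the relaxation time $\tau$. We also show that every sufficiently regular Navier–Stokes flow, of any size, is approximated by Maxwell flows with error $O(\tau)$, even for ill-prepared stresses. For every nonzero global flow with small density variation, this rate is exact. The previous result on the multidimensional limit required small analytic data and gave the rate $O(\sqrt\tau)$.

## 1. Introduction

The compressible upper-convected Maxwell (UCM) system is

$$
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho u)=0,\\
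\rho(\partial_tu+u\cdot\nabla u)+\nabla p(\rho)=\operatorname{div}(\rho S),\\
\tau(\partial_tS+u\cdot\nabla S-\nabla u\,S-S\,\nabla u^T)+S=2\mu\,\mathbb Du .
\end{cases}\tag{1.1}
$$

Here $S$ is symmetric, $(\nabla u)_{il}=\partial_lu_i$, and $2\mathbb Du=\nabla u+\nabla u^T$. We assume $\mu>0$, $p\in C^\infty(0,\infty)$ and $p'(1)>0$. For $\tau=0$, (1.1) is the compressible Navier–Stokes system with viscous stress $2\mu\rho\,\mathbb Du$, which we call (NS).

### Previous results

Guan and Hu [GH] state the strongest multidimensional result for (1.1) that we know. In $\mathbb R^3$, for $\tau\le\min(1,\mu)$, they obtain global solutions when $e^{2\lambda_0|\nabla|}(\rho_0-1,u_0,\sqrt\tau S_0)$ is small in $\dot B^{1/2}_{2,1}\cap\dot B^{3/2}_{2,1}$. They also obtain convergence to small analytic solutions of (NS) at the rate $O(\sqrt\tau)$. Analyticity is used to compensate for a loss of derivatives in the energy estimates.

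Earlier, Boyaval [B1] proved local well-posedness in Sobolev spaces for fixed $\tau$, and in [B2] he raised the multidimensional Newtonian limit as an open problem. Wang, Boyaval and Hu [WBH] treated dimension one. Pan [Pa] constructed global analytic solutions of a related model for fixed $\tau$.

More is known for simplified Maxwell laws without the terms $\nabla u\,S+S\,\nabla u^T$, which give symmetrizable hyperbolic systems; see Yong [Y] and Peng [Pe]. For the linear law, Chen, Wang, Zhang and Zhao [CWZZ] recently obtained the rate $O(\tau)$ near large decaying Navier–Stokes flows with data in $H^m\cap L^1$, $m>d+[d/2]+11$. These results do not cover (1.1).

### Main results

After rescaling, we may assume $\mu=p'(1)=1$. Fix any $\tau_*\ge1$, let $0<\tau\le\tau_*$, and put

$$
n=d/2,\qquad \varepsilon=\sqrt\tau,\qquad a=\log\rho,\qquad U=(a,u,S).
$$

We write $\|\cdot\|$ for the $L^2$ norm, $\Delta_j$ for the homogeneous dyadic blocks, and $\dot B^\sigma=\dot B^\sigma_{2,1}$. Set

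$$
|f|_\sigma=\sum_{j\in\mathbb Z}2^{j\sigma}\|\Delta_jf\|,\qquad |f|_{[\sigma,\sigma']}=|f|_\sigma+|f|_{\sigma'}.
$$

For $r\ge n$, define

$$
\begin{aligned}
X_r(U)&=|a|_{r-1}+|a|_r+\varepsilon|a|_{r+1}+|u|_{r-1}+\tau|u|_{r+1}+\tau|S|_r+\varepsilon^3|S|_{r+1},\\
Y_r(U)&=\sum_j2^{jr}\min(2^j,1)\|\Delta_ja\|+\varepsilon|a|_{r+1}+|u|_{r+1}+|S|_r+\varepsilon|S|_{r+1}.
\end{aligned}
$$

A *solution* of (1.1) on $[0,T)$ means one with $U\in C([0,T);\dot B^n\cap\dot B^{n+1})$. Such a solution is $C^1$ in $(t,x)$. Throughout, $d\ge2$ and $s\ge n$. Constants may depend on $d,p,\tau_*,s$, but not on $\tau$ unless this is stated.

**Theorem 1 (critical global well-posedness).** There are $\delta,C>0$ such that, if $X_n(U_0)\le\delta$, then (1.1) has a unique global solution with data $U_0$. For $r\in\{n,s\}$,

$$
\sup_{t\ge0}X_r(U)+\int_0^\infty Y_r(U)\,dt\le C\big(X_n(U_0)+X_r(U_0)\big).
$$

**Theorem 2 (Newtonian limit at flows of any size).** Let $0<T\le\infty$, and let $(\bar\rho,\bar u)=(e^{\bar a},\bar u)$ solve (NS) on $[0,T)$ with

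$$
M=M_s:=\sup_{t<T}\big(|\bar a|_{[n-1,s+2]}+|\bar u|_{[n-1,s+1]}\big)+\int_0^T\big(|\bar a|_{[n+1,s+2]}+|\bar u|_{[n+1,s+3]}\big)dt<\infty .
$$

Put $e_r=X_r(a_0-\bar a(0),u_0-\bar u(0),S_0)+\tau M$. There are $\delta_M,C_M>0$, independent of $T$, such that if $e_n\le\delta_M$, then (1.1) has a unique solution on $[0,T)$ with data $U_0$. For $r\in\{n,s\}$,

$$
\sup_{t<T}X_r(a-\bar a,u-\bar u,S)+\int_0^TY_r(a-\bar a,u-\bar u,S-2\mathbb D\bar u)\,dt\le C_M(e_n+e_r).\tag{1.2}
$$

Theorem 1 is the case $(\bar a,\bar u)=0$, $M=0$, $T=\infty$.

**Theorem 3 (the rate is exact).** There is $c_*>0$ with the following property. Let $(\bar a,\bar u)\not\equiv0$ be a global solution of (NS) with $M_n<\infty$ and $\sup_t|\bar a|_n\le c_*$. For any family of data with $e_n\to0$ as $\tau\to0$, the corresponding solutions satisfy

$$
\liminf_{\tau\to0}\ \tau^{-1}\sup_{t\ge0}\big(|a^\tau-\bar a|_n+|u^\tau-\bar u|_{n-1}\big)>0 .
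$$

**Corollary 4.** Let $|a_0|_{[n-1,n]}+|u_0|_{n-1}$ be small enough, and let $|a_0|_{s+2}+|u_0|_{s+1}$ be finite, of any size. Then (NS) has a global solution with these data and $M_s<\infty$. Let $S_0^\tau$ be any bounded family in $\dot B^n\cap\dot B^{s+1}$. For small $\tau$, the solution of (1.1) with data $(a_0,u_0,S_0^\tau)$ is global, and

$$
c\tau\le\sup_{t\ge0}\big(|a^\tau-\bar a|_{[n-1,s]}+|u^\tau-\bar u|_{[n-1,s-1]}\big)\le C\tau,\qquad
\int_0^\infty|S^\tau-2\mathbb D\bar u|_{[n,s]}\,dt\le C\tau .
$$

Here $c,C$ depend on the data, and $c>0$ unless $(a_0,u_0)=0$.

### What is new

* **Analyticity is removed, in all dimensions $d\ge2$.** At $\tau=0$, $X_n$ is Danchin's critical norm for compressible Navier–Stokes [D]. The $\dot B^{n+1}$ norms, which give the Lipschitz control used for hyperbolic systems, have weights that vanish with $\tau$. For $d=3$ and fixed $\lambda_0$, small data in the sense of [GH] are small in $X_n$.
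* **Larger stresses are allowed.** The initial stress may have size $\delta/\tau$ instead of $\delta/\sqrt\tau$.
* **The limit flow need not be small.** For $T<\infty$, Theorem 2 applies to every solution $(\bar a,\bar u)\in C([0,T];H^m)$, $m>s+3$, with data in $\dot B^{n-1}$. The last condition is automatic if $d\ge3$. For $T=\infty$, it gives global UCM solutions near any flow with $M<\infty$.
* **The rate improves from $\sqrt\tau$ to $\tau$, which is optimal.** No initial-layer corrector is needed. For $d=3$ and $s=5/2$, Corollary 4 covers the norms of [GH] without the exponential weight: $L^\infty_t\dot B^{3/2}$ for density and velocity, and $L^1_t\dot B^{3/2}$ for stress.

We do not estimate analytic norms, and we use no result of [GH]. Their Theorem 1.1 also asserts a bound for $u$ in $L^1_t\dot B^{3/2}$. We do not claim that bound, because it fails for the linearized system. Indeed, take $a_0=0$, $S_0=0$ and $u_0$ divergence free at frequency $k\ll1$. Then $\int_0^\infty u\,dt=(-\Delta)^{-1}u_0$, so $\int_0^\infty|u|_{3/2}\,dt\gtrsim k^{-1}|u_0|_{1/2}$.

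### Method

The total force and the velocity form a damped wave system with a *symmetric* elliptic operator $L$. This is because the nonsymmetric contributions of $S\,\nabla u^T$ and $S\nabla a$ cancel. We then correct the density and the stress by terms containing the exact inverse of $L$. The corrected quantities obey transport equations with no loss of derivatives.

The wave structure of Maxwell fluids goes back to [JRS]. The dyadic Lyapunov method is Danchin's [D], and our corrected density gradient adapts the effective velocities of [BD, H]. Frequency thresholds depending on a relaxation parameter appear in [CKX]. Symmetrizing by adding a deformation variable, as in Lemma 4.1, is Boyaval's idea [B1].

## 2. Tools

Let $P_j=\chi(-i2^{-j}\nabla)$ be the low-frequency cutoffs of [BCD], where $\chi=1$ for $|\xi|\le3/4$ and $\chi=0$ for $|\xi|\ge4/3$. Put $\chi_\varepsilon=\chi(-i\varepsilon\nabla)$.

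We use the following standard facts [BCD, Chapter 2]. First, $\dot B^n\subset L^\infty$ and $\dot B^{n-1}\subset L^d$. Second, for $\sigma\ge n$,

$$
|fg|_\sigma\lesssim|f|_n|g|_\sigma+|f|_\sigma|g|_n,\qquad
|fg|_{\sigma-1}\lesssim|f|_n|g|_{\sigma-1}+|f|_\sigma|g|_{n-1}.\tag{2.1}
$$

Third, for $\sigma\ge n$ and smooth $\Psi$ with $\Psi(0)=0$,

$$
|\Psi(f)|_\sigma\le C(\|f\|_\infty)|f|_\sigma.\tag{2.2}
$$

We also use Calderón's commutator theorem [C]: if $\mathcal T$ is a Fourier multiplier whose symbol is homogeneous of degree zero and smooth away from $0$, then

$$
\|[V\cdot\nabla,\mathcal T]f\|\lesssim\|\nabla V\|_\infty\|f\|.\tag{2.3}
$$

With $\partial$ any spatial derivative, set

$$
\mathcal C_j(f,g)=\Delta_j(f\partial g)-P_{j-5}f\,\partial\Delta_jg,\qquad [f,g]_\sigma=\sum_j2^{j\sigma}\|\mathcal C_j(f,g)\|.
$$

**Lemma 2.1.** If $i,l\le1$ and $\sigma=r+i+l-1>-n$, then

$$
[f,g]_\sigma\lesssim\{f,g\}_{i,l}:=|f|_{n+i}|g|_{r+l}+|f|_{r+i}|g|_{n+l}.
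$$

*Proof.* Apply Bony's decomposition to $f\partial g$. The low–high part, together with $-P_{j-5}f\,\partial\Delta_jg$, contributes

$$
\sum_{|j'-j|\le4}\Big([\Delta_j,P_{j'-1}f]\partial\Delta_{j'}g+(P_{j'-1}f-P_{j-5}f)\,\partial\Delta_j\Delta_{j'}g\Big).
$$

By the mean value theorem and Bernstein's inequality, its norm is at most $C2^{j(1-i)}|f|_{n+i}\sum_{|j'-j|\le4}\|\Delta_{j'}g\|$. The high–low part is bounded by $C2^{j(1-l)}|g|_{n+l}\sum_{|j'-j|\le4}\|\Delta_{j'}f\|$. The remainder is bounded by

$$
C2^{jn}\sum_{j'\ge j-4,\ |j''-j'|\le1}2^{j'}\|\Delta_{j'}f\|\|\Delta_{j''}g\|.
$$

Multiply by $2^{j\sigma}$ and sum, using $\sigma+n>0$. ∎

## 3. A linear estimate without loss of derivatives

Let $V$ be a vector field, $K$ a symmetric matrix field and $q$ a scalar field. Put $D=\partial_t+V\cdot\nabla$. For $W=(b,v,Z)$ with $Z$ symmetric, define

$$
\mathcal P[V,K,q]W=\begin{pmatrix}Db+\operatorname{div}v\\ Dv+(1+q)\nabla b-K\nabla b-\operatorname{div}Z\\ DZ-\nabla v\,K-K\,\nabla v^T+(Z-2\mathbb Dv)/\tau\end{pmatrix}.
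$$

Let $\phi(a)=p'(e^a)-1$ and $\mathcal P_U=\mathcal P[u,S,\phi(a)]$. Then (1.1) reads $\mathcal P_UU=0$.

For a frequency $k>0$, put

$$
\begin{aligned}
N(W)&=(1+k)\|b\|+(1+\varepsilon k)\|v\|+\tau k\|Z\|,\\
\mathcal D(W)&=k\min(k,1)\|b\|+\frac{k^2}{1+\varepsilon k}\|v\|+k\|Z\|.
\end{aligned}
$$

Comparing term by term gives

$$
k\|(b,v,\varepsilon Z)\|\lesssim\sqrt{N(W)\mathcal D(W)}.\tag{3.1}
$$

**Proposition 3.1.** There is $c_0\in(0,\frac12]$ with the following property. Let $I=[t_0,t_1]$, and let $W\in W^{1,1}(I;L^2)$ have spectrum in $\{3k/4\le|\xi|\le8k/3\}$. Let $V,K,q\in C^1(I;L^\infty)$ have spectrum in $\{|\xi|\le k/24\}$, with $\tau\|(K,q)\|_\infty\le c_0$. Set

$$
\gamma=\|\nabla V\|_\infty+\|K\|_\infty+\|q\|_\infty^2+\varepsilon\|\nabla(K,q)\|_\infty+\tau\|D(K,q)\|_\infty .
$$

Then, uniformly in $k$, $\tau$ and $I$,

$$
\sup_IN(W)+\int_I\mathcal D(W)\lesssim N(W(t_0))+\int_I\Big(N(\mathcal P[V,K,q]W)+\gamma N(W)\Big).
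$$

*Proof.* Write $N=N(W)$, $\mathcal D=\mathcal D(W)$ and $(F,G,H)=\mathcal P[V,K,q]W$. The functions $F,G,H$ have spectrum in $\{|\xi|\le3k\}$. Put

$$
R=N(F,G,H)+\gamma N+\|q\|_\infty\sqrt{N\mathcal D},\qquad \Omega=N(t_0)+\int_IR .
$$

It suffices to show that $\sup N+\int\mathcal D\lesssim\Omega$, since Young's inequality then removes the last term of $R$. In identities between functions, $O(R)$ denotes a term of $L^2$ norm at most $CR$.

We repeatedly use $\frac12\frac d{dt}\|f\|^2=\langle Df,f\rangle+\frac12\int\operatorname{div}V|f|^2$. We also use that, for $E\ge0$, $f\geq 0$ and $\omega\ge0$,

$$
E'+\omega E\le f\sqrt E\quad\Longrightarrow\quad\sup_I\sqrt E+\omega\int_I\sqrt E\lesssim\sqrt{E(t_0)}+\int_If.\tag{3.2}
$$

**Step 1: the wave system.** Define

$$
g=\tau\big(\operatorname{div}Z+K\nabla b-(1+q)\nabla b\big).
$$

Then $\|g\|\lesssim\tau k\|Z\|+k\|b\|$, so (3.1) gives

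$$
\|g\|\lesssim N,\qquad \|(K,q)\|_\infty\big(\|g\|+k\|b\|\big)\lesssim R.\tag{3.3}
$$

Also $\tau\|\nabla(K,q)\|_\infty k\|v\|\le\gamma N$. Differentiating the first and third equations therefore gives

$$
\begin{aligned}
D\nabla b&=-\nabla\operatorname{div}v+O(R),\\
D(\tau\operatorname{div}Z)&=-\operatorname{div}Z+\Delta v+\nabla\operatorname{div}v+\tau K_{lm}\partial_l\partial_mv+\tau K\nabla\operatorname{div}v+O(R),\\
D\big(\tau K\nabla b-\tau(1+q)\nabla b\big)&=-\tau K\nabla\operatorname{div}v+\tau(1+q)\nabla\operatorname{div}v+O(R).
\end{aligned}
$$

The terms $\tau K\nabla\operatorname{div}v$ cancel in $Dg$. By (3.3), $\operatorname{div}Z=g/\tau+\nabla b+O(R)$. Hence

$$
Dv=g/\tau+G,\qquad Dg+g/\tau=Lv-\nabla b+O(R),\tag{3.4}
$$

where

$$
L=\Delta+\tau K_{lm}\partial_l\partial_m+(1+\tau+\tau q)\nabla\operatorname{div}.
$$

Consider the symmetric form

$$
\mathfrak a(v,v')=\int(\delta_{lm}+\tau K_{lm})\,\partial_lv\cdot\partial_mv'+(1+\tau+\tau q)\operatorname{div}v\operatorname{div}v'.
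$$

It satisfies $\mathfrak a(v,v)\simeq k^2\|v\|^2$. Integration by parts and (3.4) give

$$
\langle Lv,v'\rangle=-\mathfrak a(v,v')+O(R\|v'\|),\qquad
\frac\tau2\frac d{dt}\mathfrak a(v,v)=\mathfrak a(v,g)+O(R\,\varepsilon k\|v\|).
$$

Let $\theta=1/\tau_*$ and

$$
\mathcal W=\theta\|v+g\|^2+\|g\|^2+(1+\theta)\tau\,\mathfrak a(v,v)\simeq\|g\|^2+(1+\varepsilon k)^2\|v\|^2 .
$$

We have $D(v+g)=Lv-\nabla b+O(R)$. The three terms containing $\mathfrak a(v,g)$ cancel in $\mathcal W'$, leaving

$$
\tfrac12\mathcal W'=-\theta\,\mathfrak a(v,v)-\|g\|^2/\tau-\langle\nabla b,\theta v+(1+\theta)g\rangle+O(R\sqrt{\mathcal W}).\tag{3.5}
$$

**Step 2: removing the variable coefficients.** Let $\mathbb Q=\nabla\Delta^{-1}\operatorname{div}$, $\nu=2+\tau$ and $L_*=\Delta+(1+\tau)\nabla\operatorname{div}$. Then $L_*^{-1}=\Delta^{-1}(1-\mathbb Q+\nu^{-1}\mathbb Q)$, so (2.3) applies to $\nabla^2L_*^{-1}$ uniformly in $\tau$. Write

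$$
L=(1+\mathcal K)L_*,\qquad\mathcal K=\tau\big(K_{lm}\partial_l\partial_m+q\nabla\operatorname{div}\big)L_*^{-1}.
$$

Choose $c_0$ so that $\|\mathcal K\|_{L^2\to L^2}\le C\tau\|(K,q)\|_\infty\le\frac12$. Then $\mathcal J=(1+\mathcal K)^{-1}$ has norm at most $2$ on $L^2$. It preserves $H^1$, because $\mathcal K$ is a contraction for the norm $\|f\|+\lambda\|\nabla f\|$ when $\lambda>0$ is small.

By (2.3), $\|[D,\mathcal K]\|_{L^2\to L^2}\lesssim\gamma$. The same bound holds for $[D,\mathcal J]=-\mathcal J[D,\mathcal K]\mathcal J$.

Set $h=\mathcal Jg$. Since $\mathcal J-1=-\mathcal K\mathcal J$, (3.3) gives

$$
(h-g)/\tau=O(R),\qquad\mathcal J\nabla b=\nabla b+O(R).\tag{3.6}
$$

Applying $\mathcal J$ to (3.4), we obtain

$$
Dh+h/\tau=L_*v-\nabla b+O(R).\tag{3.7}
$$

**Step 3: density and velocity.** Let $w=\nu\nabla b+\mathbb Q(v+h)$. Since $\mathbb QL_*v=\nu\nabla\operatorname{div}v$, equations (2.3), (3.4), (3.6) and (3.7) give $Dw=-\nabla b+O(R)$. Using (3.6) again,

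$$
\begin{aligned}
\tfrac12(\|w\|^2)'&=-\nu\|\nabla b\|^2-\langle\nabla b,v+g\rangle+O\big(R(\|w\|+k\|b\|)\big),\\
\tfrac12(\|b\|^2)'&=\langle\nabla b,v\rangle+O(R\|b\|).
\end{aligned}
$$

Define

$$
\mathcal L=\mathcal W+(1+\theta)\|w\|^2+(1+2\theta)\|b\|^2\simeq\mathcal W+(1+k)^2\|b\|^2\lesssim N^2 .
$$

The terms $\langle\nabla b,v\rangle$ cancel in $\mathcal L'$, and

$$
\tfrac12\mathcal L'+\theta\,\mathfrak a(v,v)+\Big[\|g\|^2/\tau+2(1+\theta)\langle\nabla b,g\rangle+(1+\theta)\nu\|\nabla b\|^2\Big]\lesssim R\sqrt{\mathcal L}.
$$

As a quadratic form in $(g/\varepsilon,\nabla b)$, the bracket has bounded positive trace and determinant $(1+\theta)(2-\theta\tau)\ge1$. It is therefore uniformly positive definite, and

$$
\mathcal L'+c\min(k^2,1)\mathcal L\lesssim R\sqrt{\mathcal L}.
$$

By (3.2),

$$
\sup\sqrt{\mathcal L}+\min(k^2,1)\int\sqrt{\mathcal L}\lesssim\Omega.\tag{3.8}
$$

This gives all the required bounds on $b$ and $v$, except the time integral of $v$ when $k\ge1$. In that case (3.8) gives $\int k\|b\|\lesssim\Omega$, so we may treat $\nabla b$ as a source in (3.5). As $k^2/(1+\varepsilon k)^2\le1/\tau$, (3.2) yields

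$$
\frac{k^2}{(1+\varepsilon k)^2}\int\sqrt{\mathcal W}\lesssim\Omega\qquad(k\ge1).\tag{3.9}
$$

This contains the missing bound on $v$.

**Step 4: the stress.** With $\mathsf C=\mathrm{Id}+\tau K$, the third equation is

$$
\tau DZ+Z=\nabla v\,\mathsf C+\mathsf C\,\nabla v^T+\tau H.\tag{3.10}
$$

If $k\le\max(1,1/\varepsilon)$, then $\varepsilon k\lesssim1$, and Step 3 gives $\int k^2\|v\|\lesssim\Omega$. The $L^2$ estimate for (3.10) then gives $\sup\tau k\|Z\|+\int k\|Z\|\lesssim\Omega$.

Now let $k\ge\max(1,1/\varepsilon)$. By (3.8) and (3.9), $\sup\|g\|+\tau^{-1}\int\|g\|\lesssim\Omega$. For $1\le m\le d$, put

$$
\Phi_m=\partial_m\nabla L_*^{-1}h,\qquad\Xi_m=\tau\partial_mZ-\Phi_m\mathsf C-\mathsf C\,\Phi_m^T .
$$

Then $\|\Phi_m\|\lesssim\|g\|$. By (3.7) and (2.3),

$$
D\Phi_m+\Phi_m/\tau=\partial_m\nabla v+O(R+k\|b\|).
$$

Combine this with the derivative of (3.10). The second derivatives of $v$ cancel, and

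$$
D\Xi_m+\Xi_m/\tau=O(R+k\|b\|).
$$

Thus $\sup\|\Xi_m\|+\tau^{-1}\int\|\Xi_m\|\lesssim\Omega$. Since $\tau k\|Z\|\lesssim\sum_m\|\Xi_m\|+\|g\|$, the bounds on $Z$ follow. ∎

### Localizing the nonlinear system

Let $N_j,\mathcal D_j$ denote $N,\mathcal D$ with $k=2^j$, and let $\beta_j^r=2^{j(r-1)}(1+\varepsilon2^j)$. Then

$$
X_r(W)\simeq\sum_j\beta_j^rN_j(\Delta_jW),\qquad Y_r(W)\simeq\sum_j\beta^r_j\mathcal D_j(\Delta_jW).
$$

By (3.1) and Cauchy–Schwarz,

$$
A_r(W):=|(b,v,\varepsilon Z)|_r+\varepsilon|(b,v,\varepsilon Z)|_{r+1}\lesssim\sqrt{X_r(W)Y_r(W)}.\tag{3.11}
$$

Let $U$ be a solution of (1.1) such that

$$
\tau\|(S,\phi(a))\|_\infty\le c_0/\|\mathcal F^{-1}\chi\|_{L^1}.\tag{3.12}
$$

Proposition 3.1 then applies to $\mathcal P_j=\mathcal P[P_{j-5}u,P_{j-5}S,P_{j-5}\phi(a)]$. For any $W=(b,v,Z)$,

$$
\mathcal P_j\Delta_jW=\Delta_j\mathcal P_UW-\mathcal C_j.\tag{3.13}
$$

The components of $\mathcal C_j$ are sums of terms $\pm\mathcal C_j(f,g)$, with the following pairs $(f,g)$:

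* first component: $(u,b)$;
* second component: $(u,v)$, $(\phi(a),b)$, $(S,b)$;
* third component: $(u,Z)$, $(S,v)$.

By (1.1) and (3.12),

$$
\tau\|\partial_t(S,a)\|_\infty\lesssim\|S\|_\infty+\|\nabla u\|_\infty+\tau\|u\|_\infty\|\nabla(S,a)\|_\infty ,
$$

and the last term is at most $CA_n(U)^2$. Therefore the coefficient $\gamma$ for $\mathcal P_j$ satisfies, uniformly in $j$,

$$
\gamma\le C(\|a\|_\infty)\big(Y_n(U)+A_n(U)^2\big).\tag{3.14}
$$

## 4. The problem for fixed $\tau$

Constants in this section may depend on $\tau$.

We use the Kato–Majda theorem [K; M, Chapter 2] in the following form. Consider a quasilinear first-order system with smooth coefficients and a smooth positive definite symmetrizer on an open state space. Suppose the data differ from a constant equilibrium by an $H^\infty$ function and take values in a compact subset of the state space. Then there is a local solution of the same regularity. Its existence time is bounded below in terms of that compact set and the $H^{d+2}$ norm of the perturbation.

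**Lemma 4.1.** If $U_0\in H^\infty$ satisfies (3.12), then (1.1) has a solution $U\in C^1([0,T_0];H^\infty)$, where $T_0>0$ depends only on $\tau$ and an upper bound for $\|U_0\|_{H^{d+2}}$.

*Proof.* Put $\mathsf C=\mathrm{Id}+\tau S$ and $\kappa=1+\tau+\tau\phi(a)$. Introduce a new matrix unknown $J$, and let $z=(a,\mathsf C,J)$ range over the set where $\mathsf C>0$, $\kappa>0$ and $\det J>0$. For a $d\times d$ matrix $G$, define

$$
\begin{aligned}
\mathsf M(z)G&=(-\operatorname{tr}G,\ G\mathsf C+\mathsf CG^T,\ -JG),\\
\mathsf B(z)(\dot a,\dot{\mathsf C},\dot J)&=\dot{\mathsf C}+\dot a(\mathsf C-\kappa\,\mathrm{Id})+\mathsf C(J^{-1}\dot J)^T-\operatorname{tr}(J^{-1}\dot J)\,\mathsf C .
\end{aligned}
$$

With $D_t=\partial_t+u\cdot\nabla$ and $J(0)=\mathrm{Id}$, consider

$$
\tau D_tu_i=\sum_l(\mathsf B\,\partial_lz)_{il},\qquad D_tz=\mathsf M\nabla u+\big(0,(\mathrm{Id}-\mathsf C)/\tau,0\big).\tag{4.1}
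$$

Direct multiplication gives

$$
\mathsf AG:=\mathsf B\mathsf MG=G\mathsf C+\kappa(\operatorname{tr}G)\,\mathrm{Id}.
$$

The map $\mathsf A$ is symmetric and positive definite for the Frobenius product. Set

$$
\Pi=1-\mathsf M\mathsf A^{-1}\mathsf B,\qquad\mathsf Q=\mathsf B^*\mathsf A^{-1}\mathsf B+\Pi^*\Pi.
$$

Then $\mathsf Q$ is symmetric and positive definite, because $\mathsf B\dot z=0$ implies $\Pi\dot z=\dot z$. Since $\Pi\mathsf M=0$, we have $\mathsf Q\mathsf M=\mathsf B^*$. Multiplying the $z$-equation by $\mathsf Q$ therefore makes (4.1) symmetric hyperbolic, and the Kato–Majda theorem applies.

The last equation of (4.1) is $D_tJ=-J\nabla u$. Hence $J=\nabla\zeta$, where $D_t\zeta=0$ and $\zeta(0,x)=x$. The terms containing $J$ in the velocity equation add up to

$$
\mathsf C_{ik}(J^{-1})_{lm}(\partial_lJ_{mk}-\partial_kJ_{ml})=0.
$$

The remaining equations are exactly (1.1). ∎

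**Lemma 4.2.** Let $U$ be a solution on $[0,T']$, $T'<\infty$, satisfying (3.12).

1. Any other solution $U'$ on $[0,T']$ satisfies $\sup|U-U'|_n\le C|U(0)-U'(0)|_n$.
2. If $U\in C^1([0,T'];H^\infty)$, then every Sobolev norm of $U$ is bounded in terms of the data.

The constants depend only on $\tau$, the Sobolev index, and upper bounds for $T'$ and for the norms of the solutions in $L^\infty_t(\dot B^n\cap\dot B^{n+1})$.

*Proof.* By (3.14), $\gamma$ is bounded. For $j\ge0$, $N_j$ is equivalent to $2^j\|\cdot\|$, so Proposition 3.1 gives

$$
\|\Delta_jW(t)\|\le C\|\Delta_jW(0)\|+C\int_0^t\big(\|\Delta_jW\|+\|\mathcal P_j\Delta_jW\|\big).\tag{4.2}
$$

For $j<0$, (4.2) follows by integrating the equation in time and using Bernstein's inequality.

For part 1, take $W=U-U'$. Then $\mathcal P_UW=(\mathcal P_{U'}-\mathcal P_U)U'$ is a sum of products of $\nabla U'$ with $W$ or with $\phi(a)-\phi(a')$. So $|\mathcal P_UW|_n\le C|W|_n$. Lemma 2.1 gives $[f,g]_n\lesssim|f|_{n+1}|g|_n$. Sum (4.2) with weights $2^{jn}$, use (3.13), and apply Gronwall's lemma.

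For part 2, take $W=U$ and $\sigma\ge n+1$. Lemma 2.1 gives $[f,g]_\sigma\lesssim|f|_{n+1}|g|_\sigma+|f|_\sigma|g|_{n+1}$, so the same argument gives $\sup|U|_\sigma\le C|U(0)|_\sigma$. Finally,

$$
\|\partial_tU\|\le C(\|U\|+\|\nabla U\|)\le C(\|U\|+|U|_{n+1}),
$$

which bounds the $L^2$ norm. ∎

## 5. Proof of Theorems 1 and 2

In this section $C_M$ may depend on $M$, but not on $\tau$ or $T$. Fix $r\in\{n,s\}$ with $e_r<\infty$. A hat denotes the sum over the two indices $n$ and $r$; for example, $\hat X=X_n+X_r$.

### 5.1 The error equation

Put

$$
\bar S=2\chi_\varepsilon\mathbb D\bar u,\qquad S^h=2\mathbb D\bar u-\bar S,\qquad\bar U=(\bar a,\bar u,\bar S).
$$

For every $\sigma$ and every $\lambda\ge0$,

$$
|\bar S|_\sigma+\varepsilon|\bar S|_{\sigma+1}\lesssim|\bar u|_{\sigma+1},\qquad|S^h|_\sigma\lesssim\varepsilon^\lambda|\bar u|_{\sigma+1+\lambda}.\tag{5.1}
$$

Define

$$
m_1(t)=|\bar a|_{[n+1,s+2]}+|\bar u|_{[n+1,s+3]},\qquad m_2(t)=|(\bar a,\bar u)|_{[n,s+2]}.
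$$

By interpolation and (5.1),

$$
\int_0^Tm_1\le M,\qquad m_2^2\lesssim Mm_1,\qquad\hat Y(\bar U)\lesssim m_1,\qquad\hat A(\bar U)\lesssim m_2.\tag{5.2}
$$

Let $U\in C^1([0,T'];H^\infty)$, $T'<T$, solve (1.1) with $X_n(U(0))<\infty$. The error $W=U-\bar U=(b,v,Z)$ satisfies

$$
\mathcal P_UW=(F,G,H)+(0,G^0,H^0),\tag{5.3}
$$

where

$$
\begin{aligned}
F&=-v\cdot\nabla\bar a,\\
G&=-v\cdot\nabla\bar u-(\phi(a)-\phi(\bar a))\nabla\bar a+Z\nabla\bar a,\\
H&=-v\cdot\nabla\bar S+\nabla\bar u\,Z+Z\,\nabla\bar u^T,\\
G^0&=-\operatorname{div}S^h-S^h\nabla\bar a,\\
H^0&=S^h/\tau-\partial_t\bar S-\bar u\cdot\nabla\bar S+\nabla\bar u\,\bar S+\bar S\,\nabla\bar u^T .
\end{aligned}
$$

For an interval $I$, define

$$
E_r(I)=\sum_j\beta_j^r\Big(\sup_IN_j(\Delta_jW)+\int_I\mathcal D_j(\Delta_jW)\Big).
$$

This controls $X_r(W)$ in $L^\infty(I)$, $Y_r(W)$ in $L^1(I)$, and, by (3.11), $A_r(W)$ in $L^2(I)$. The equations for $U$ and $\bar U$, with (2.1), show that $X_r(\partial_tW)\in L^1(0,T')$. Hence $E_r([0,t])$ is finite and continuous in $t$.

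### 5.2 The uniform estimate

**Proposition 5.1.** There is $\delta_1=\delta_1(M)>0$ such that, if $E_n([0,T'])+\tau M\le\delta_1$, then (3.12) holds on $[0,T']$ and

$$
\hat E([0,T'])\le C_M\big(\hat X(W(0))+\tau M\big).\tag{5.4}
$$

*Proof.* Take $\delta_1\le1$. Then $|a|_n\lesssim1+M$, and

$$
\tau\|(S,\phi(a))\|_\infty\le C_M(X_n(W)+\tau M).
$$

So (3.12) holds if $\delta_1$ is small.

Let $\eta\in(0,1]$, and let $I=[t_0,t_1]\subset[0,T']$ satisfy $\int_Im_1\le\eta^2$. Write $E_n,\hat E$ for the quantities on $I$, and put

$$
\mathcal B=Y_n(U)\hat X(W)+\hat Y(U)X_n(W)+A_n(U)\hat A(W)+\hat A(U)A_n(W)+m_2\hat A(W).
$$

Since $U=\bar U+W$, (5.2) and (3.14) give

$$
\int_I\gamma\le C_M(\eta+E_n),\qquad\int_I\mathcal B\le C_M(\eta+E_n)\hat E.\tag{5.5}
$$

We apply Proposition 3.1 to (3.13) and sum with weights $\beta_j^r$. There are four groups of source terms.

**(a) Commutators.** Write $\phi=\phi(a)$. By Lemma 2.1, the terms of $\sum_j\beta_j^rN_j(\mathcal C_j)$ are bounded as follows:

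$$
\begin{aligned}
[u,b]_{r-1}+[u,b]_r+\varepsilon[u,b]_{r+1}&\lesssim\{u,b\}_{0,0}+\{u,b\}_{1,0}+\{u,\varepsilon b\}_{1,1},\\
[u,v]_{r-1}+[\phi,b]_{r-1}+[S,b]_{r-1}&\lesssim\{u,v\}_{0,0}+\{\phi,b\}_{0,0}+\{S,b\}_{0,0},\\
\tau\big([u,v]_{r+1}+[\phi,b]_{r+1}+[S,b]_{r+1}\big)&\lesssim\{u,\tau v\}_{1,1}+\{\varepsilon\phi,\varepsilon b\}_{1,1}+\{\varepsilon S,\varepsilon b\}_{1,1},\\
\tau\big([u,Z]_r+[S,v]_r\big)&\lesssim\{u,\tau Z\}_{1,0}+\{\varepsilon S,\varepsilon v\}_{1,0},\\
\varepsilon^3\big([u,Z]_{r+1}+[S,v]_{r+1}\big)&\lesssim\{u,\varepsilon^3Z\}_{1,1}+\{\varepsilon S,\tau v\}_{1,1}.
\end{aligned}
$$

Use (2.2) for $\phi$, and note that $\varepsilon|v|_r\le X_r(W)$. The terms $\{u,b\}_{0,0}$, $\{u,v\}_{0,0}$ and $\{\phi,b\}_{0,0}$ are bounded by the products $A(U)A(W)$ in $\mathcal B$. All the others are bounded by the products $Y(U)X(W)$. The total is at most $C_M\mathcal B$.

**(b) Coupling with the background.** By (2.1),

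$$
|f\nabla w|_{r-1}+|f\nabla w|_r+\varepsilon|f\nabla w|_{r+1}\lesssim\big(|f|_n+|f|_r+\varepsilon|f|_{r+1}\big)|w|_{[n,r+2]}.\tag{5.6}
$$

Write $\phi(a)-\phi(\bar a)=b\int_0^1\phi'(\bar a+\lambda b)\,d\lambda$. Then (2.1) and (2.2) give

$$
|\phi(a)-\phi(\bar a)|_\sigma\le C_M(|b|_n+|b|_\sigma),\qquad\sigma\in\{n,r,r+1\}.
$$

Apply (5.6) with $(f,w)$ equal to each of

$$
(v,\bar a),\quad(v,\bar u),\quad(\phi(a)-\phi(\bar a),\bar a),\quad(\varepsilon Z,\bar a),\quad(v,\varepsilon\bar S),\quad(\varepsilon Z,\bar u).
$$

In each case the right side is at most $C_Mm_2\hat A(W)$. Consequently,

$$
X_r(F,G-Z\nabla\bar a,H)+\tau|Z\nabla\bar a|_{r+1}\le C_M\mathcal B .
$$

The remaining term $|Z\nabla\bar a|_{r-1}$ is treated in (d).

**(c) The consistency error.** By (5.1) and (2.1),

$$
|G^0|_{r-1}\lesssim(1+M)|S^h|_{[n,r]}\le C_M\tau m_1,\qquad
|G^0|_{r+1}\lesssim(1+M)|S^h|_{[n,r+2]}\le C_Mm_1 .
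$$

Next, $|S^h|_r+\varepsilon|S^h|_{r+1}\lesssim\tau|\bar u|_{r+3}$. The equation

$$
\partial_t\bar u=\Delta\bar u+\nabla\operatorname{div}\bar u-\bar u\cdot\nabla\bar u-(1+\phi(\bar a))\nabla\bar a+2\mathbb D\bar u\,\nabla\bar a
$$

gives

$$
|\partial_t\bar S|_r+\varepsilon|\partial_t\bar S|_{r+1}\lesssim|\partial_t\bar u|_{r+1}\le C_Mm_1.
$$

Finally, for $\sigma\in\{r,r+1\}$,

$$
|\bar u\cdot\nabla\bar S|_\sigma+|\nabla\bar u\,\bar S|_\sigma\lesssim|\bar u|_n|\bar u|_{\sigma+2}+|\bar u|_\sigma|\bar u|_{n+2}+|\bar u|_{n+1}|\bar u|_{\sigma+1}\lesssim Mm_1 .
$$

Thus $X_r(0,G^0,H^0)\le C_M\tau m_1$.

**(d) The term $Z\nabla\bar a$.** Since $\bar a$ is not small, this term cannot be absorbed directly. The third equation of (5.3) is

$$
\tau\partial_tZ+Z=2\mathbb Dv+\tau H',\qquad H'=H+H^0-u\cdot\nabla Z+\nabla v\,S+S\,\nabla v^T.
$$

For $\sigma\in\{n,r\}$, (2.1) gives

$$
\tau|u\cdot\nabla Z|_\sigma+\tau|\nabla v\,S|_\sigma\lesssim A_n(U)A_\sigma(W)+A_\sigma(U)A_n(W).
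$$

Together with (b) and (c), this yields $\tau|H'|_{[n,r]}\le C_M(\mathcal B+\tau m_1)$.

Split $Z=Z^1+Z^2$, where

$$
Z^1(t)=\frac2\tau\int_{t_0}^te^{-(t-t')/\tau}\,\mathbb Dv(t')\,dt'.
$$

Duhamel's formula and Young's convolution inequality give

$$
\Big(\int_I|Z^1|_{[n-1,r-1]}^2\Big)^{1/2}\lesssim\hat E,\qquad
\int_I|Z^2|_{[n,r]}\le\tau|Z(t_0)|_{[n,r]}+\tau\int_I|H'|_{[n,r]}.
$$

By the second inequality in (2.1),

$$
|Z\nabla\bar a|_{r-1}\lesssim m_2|Z^1|_{[n-1,r-1]}+M|Z^2|_{[n,r]}.
$$

Since $\|m_2\|_{L^2(I)}\le C_M\eta$, it follows that

$$
\int_I|Z\nabla\bar a|_{r-1}\le C_M\Big(\eta\hat E+\hat X(W(t_0))+\tau M+\int_I\mathcal B\Big).
$$

**Conclusion.** Add the estimates for the indices $n$ and $r$, and use (5.5):

$$
\hat E(I)\le C_M\big(\hat X(W(t_0))+\tau M\big)+C_M(\eta+\delta_1)\hat E(I).
$$

Choose $\eta$ and $\delta_1$ so that $C_M(\eta+\delta_1)\le\frac12$, and absorb the last term. The interval $[0,T']$ splits into at most $1+M/\eta^2$ intervals on which $\int m_1\le\eta^2$. Iterating over them proves (5.4). ∎

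### 5.3 Existence and uniqueness

By (5.1),

$$
\sup_t\hat X(0,0,\bar S)+\int_0^T\hat Y(0,0,S^h)\lesssim\tau M.\tag{5.7}
$$

Fix $\tau$, and let $U_0^i=\sum_{|j|\le i}\Delta_jU_0\in H^\infty$. Then $\hat X(U_0^i-U_0)\to0$. For large $i$, (5.7) gives

$$
X_n(U_0^i-\bar U(0))+\tau M\lesssim\delta_M.
$$

If $\delta_M$ is small, (3.12) holds initially. Lemma 4.1 then gives an $H^\infty$ solution $U^i$ on a maximal interval $[0,T_i)\subset[0,T)$.

Choose $\delta_M$ so small that (5.4) with $r=n$ improves the bound $E_n+\tau M\le\delta_1$ to $E_n+\tau M\le\delta_1/2$. By continuity, (3.12) and (5.4) hold for all $T'<T_i$. In particular, $|U^i|_{[n,n+1]}$ is bounded independently of $i$ and $t$.

If $T_i<T$, Lemma 4.2(2) bounds the Sobolev norms up to $T_i$, and Lemma 4.1 extends the solution past $T_i$. Hence $T_i=T$.

By Lemma 4.2(1), $(U^i)$ is a Cauchy sequence in $C([0,T'];\dot B^n)$ for each $T'<T$. By (2.1), its limit $U$ solves (1.1), and by Fatou's lemma it satisfies (5.4). The supremum in $E_n$ is inside the dyadic sum, so the dyadic series of $U-\bar U$ converges in $\dot B^{n+1}$ uniformly in time. As $\partial_t\bar U\in L^1(0,T';\dot B^{n+1})$, we conclude that $U\in C([0,T);\dot B^n\cap\dot B^{n+1})$.

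Uniqueness follows from Lemma 4.2(1). Finally, (5.4) and (5.7) give (1.2). This proves Theorem 2, and hence Theorem 1. ∎

## 6. The exact rate

Put $\Theta=\rho S$, and define

$$
\begin{aligned}
\mathcal N(\rho,u)&=\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p(\rho)-\operatorname{div}(2\rho\,\mathbb Du),\\
\mathcal O(u,\Theta)&=\partial_t\Theta+\partial_l(u_l\Theta)-\nabla u\,\Theta-\Theta\,\nabla u^T.
\end{aligned}
$$

The first and third equations of (1.1) give $\Theta=2\rho\,\mathbb Du-\tau\mathcal O(u,\Theta)$. Hence every solution satisfies

$$
\mathcal N(\rho,u)=-\tau\operatorname{div}\mathcal O(u,\Theta).\tag{6.1}
$$

### Proof of Theorem 3

Suppose that, along a sequence $\tau\to0$, the supremum in the theorem is $o(\tau)$. Then $\rho^\tau-\bar\rho=o(\tau)$ in $L^\infty_t\dot B^n$, and $u^\tau-\bar u=o(\tau)$ in $L^\infty_tL^d$. By Theorem 2,

$$
\Theta^\tau\to\bar\Theta:=2\bar\rho\,\mathbb D\bar u\quad\text{in }L^1_t\dot B^n.
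$$

The identity $f\partial v=\partial(fv)-v\partial f$ shows that, for each spatial test function $\varphi$,

$$
|\langle f\partial v,\varphi\rangle|\le C_\varphi|f|_n\|v\|_{L^d}.
$$

Therefore, in distributions on $(0,\infty)\times\mathbb R^d$,

$$
\mathcal N(\rho^\tau,u^\tau)=\mathcal N(\rho^\tau,u^\tau)-\mathcal N(\bar\rho,\bar u)=o(\tau),\qquad\mathcal O(u^\tau,\Theta^\tau)\to\mathcal O(\bar u,\bar\Theta).
$$

Dividing (6.1) by $\tau$ gives $\operatorname{div}\mathcal O(\bar u,\bar\Theta)=0$. In terms of $\psi=\operatorname{div}\bar\Theta$, this reads

$$
\partial_t\psi+\bar u\cdot\nabla\psi=-\psi\operatorname{div}\bar u+\partial_l(\bar\Theta_{lm}\partial_m\bar u).\tag{6.2}
$$

Let $y(t)=|\bar u(t)|_{n+1}$, which is continuous and integrable on $[0,\infty)$. We have

$$
\psi=\Delta\bar u+\nabla\operatorname{div}\bar u+\operatorname{div}\big(2(\bar\rho-1)\mathbb D\bar u\big),
$$

so $|\psi|_{n-1}\simeq y$ if $c_*$ is small.

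By (2.1), the right side of (6.2) is $O(y^2)$ in $\dot B^{n-1}$. Lemma 2.1 with $r=n$, $i=1$, $l=-1$ gives $[\bar u,\psi]_{n-1}\lesssim y^2$. Estimate each block of (6.2) in $L^2$, backward in time, and sum. This gives

$$
y(t_0)\le Cy(t)+C\int_{t_0}^ty^2\qquad(0\le t_0\le t).
$$

By Gronwall's lemma, $y(t_0)\le Cy(t)\exp(C\|y\|_{L^1})$. Since $y$ is integrable, $\liminf_{t\to\infty}y(t)=0$. Hence $y\equiv0$, so $\bar u\equiv0$.

It follows that $\partial_t\bar a=0$. Since $|\bar a|_{n+1}$ is integrable in time, $\bar a\equiv0$. This contradicts the hypothesis. ∎

### Proof of Corollary 4

We first construct the Navier–Stokes solution. Apply Theorem 1, with $s+2$ in place of $s$, to the data $(\chi_\varepsilon a_0,\chi_\varepsilon u_0,0)$. Their $X_r$ norms are at most $C(|a_0|_{[r-1,r]}+|u_0|_{r-1})$. The resulting solutions $(a,u,S)$ therefore satisfy the bounds of Theorem 1 for $r=n$ and $r=s+2$, uniformly in $\tau$.

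By (3.11), $(a,u,\varepsilon S)$ is bounded in $L^2_t\dot B^n$, hence in $L^2_tL^\infty$ and in $L^2_tH^1_{\rm loc}$. Also, $a$ is bounded in $L^\infty_{t,x}$ and $(a,u)$ in $L^\infty_tL^d$. By (1.1) and (2.1),

$$
|\partial_t(a,u)|_{n-1}\lesssim|(a,u,S)|_n+|u|_n^2,
$$

which is bounded in $L^1$ on finite time intervals. By the Aubin–Lions–Simon lemma [S, Corollary 4], a subsequence of $(a,u)$ converges in $L^2_{\rm loc}([0,\infty)\times\mathbb R^d)$ to some $(\bar a,\bar u)$. The gradients converge weakly in the same space.

These convergences allow us to pass to the limit in the weak forms of the mass equation and of $\mathcal N$, including the initial data. On the right side of (6.1), $\Theta(0)=0$, and the terms $\tau\Theta$, $\tau u\Theta$ and $\tau\nabla u\,\Theta$ are $O(\varepsilon)$ in $L^1_{\rm loc}$. So $(\bar a,\bar u)$ solves (NS) with data $(a_0,u_0)$.

By Fatou's lemma, the limit inherits the bounds on those terms of $X_r$ and $Y_r$ that involve $a,u$ and carry no factor of $\varepsilon$. Taking $r=n$ and $r=s+2$ gives $M_s<\infty$. For small enough data we also have $\sup_t|\bar a|_n\le c_*$.

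For the data $(a_0,u_0,S_0^\tau)$, we have $e_n+e_s=O(\tau)$. Theorem 2 gives global existence and the upper bounds, and Theorem 3 gives the lower bound. ∎
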